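\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\G{{\mathcal G}}
\def\Ga{\Gamma}
\def\al{\alpha}
\def\eps{\epsilon}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}
\title{Rigidity of groups generated by finite automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix a finitely generated group $\Ga$ and a finite nonempty alphabet
$A$. A {\em self-similar structure} on $\Ga$ consists of an action of
$\Ga$ on $A$ and of elements $g|_a\in\Ga$, the {\em sections} of $g$,
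such that
\begin{equation}\label{cocycle}
(gh)|_a=g|_{h(a)}\,h|_a,\qquad g,h\in\Ga,\ a\in A.
\end{equation}
The rules $g(aw)=g(a)\,g|_a(w)$ and $g|_{aw}=(g|_a)|_w$ extend the
action and the sections to the rooted tree of words in $A$. On the
stabilizer $\Ga_w$ of a word $w$, the map $\varphi_w(g)=g|_w$ is a
homomorphism, called a {\em virtual endomorphism}.

The structure is {\em faithful} if the action on the tree is
faithful, and {\em transitive} if the action on $A$ is transitive. It
is {\em finite-state} if some finite generating set of $\Ga$ is closed
under taking sections. Such a set is the set of states of a finite
automaton, and a group with a faithful finite-state structure is
called an {\em automaton group}. This paper concerns the following
problem.

\begin{question}
Which groups are automaton groups, and which automata generate them?
\end{question}

For free abelian and torsion-free nilpotent groups, finite-state
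structures are governed by the Jordan form of the virtual endomorphism
\cite{NS,BK}. Kapovich \cite{Kapovich} proved that an irreducible
lattice in a semisimple Lie group has a faithful transitive
self-similar structure exactly when it is virtually isomorphic to an
arithmetic lattice. His virtual endomorphisms are conjugations by
elements of the commensurator, and he asked whether they ever give a
finite automaton; \v{S}uni\'c had found infinitely many states in one
example. The group $SL(n,\Z)$ does embed in an automaton group, namely
$\Z^n\rtimes GL(n,\Z)$ \cite{BS}, so no property inherited by
subgroups can settle the matter.

Nonabelian free groups and some $p$-adic lattices were realized as
automaton groups by Glasner and Mozes \cite{GM}; see also \cite{VV}.
Their automata are {\em bireversible}: each map $g\mapsto g|_a$
permutes the states, and also permutes the inverses of the states. We
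will show that this very special feature is forced by the group. Call
a finite-state structure {\em almost bireversible} if there is a
finite subgroup $N<\Ga$ such that, for every $a\in A$, the rule
$Ng\mapsto N(g|_a)$ is a well-defined permutation of $N\backslash\Ga$.
If $N$ is trivial, the automaton is bireversible.

We say that an infinite group $\Ga$ is {\em of simple type} if there
is a homomorphism with discrete image
$$
\Ga\to \ul G_1(k_1)\times\dots\times \ul G_l(k_l),
$$
each component of which has finite kernel and Zariski dense image.
Here $k_i$ is a local field of characteristic zero and $\ul G_i$ is an
adjoint absolutely simple $k_i$-group. Examples are irreducible
lattices in semisimple algebraic Lie groups without compact factors,
and finitely generated Zariski dense subgroups of absolutely simple
groups over number fields. We prove

\begin{thm}\label{main}
Let $\Ga$ be acylindrically hyperbolic or of simple type, and suppose
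that $\Ga$ carries a faithful finite-state self-similar structure.

a. The group $\Ga$ acts vertex-transitively, with finite stabilizers,
on a connected locally finite graph $\G$ such that $\Aut(\G)$ has no
compact open normal subgroup.

b. If the structure is transitive, then it is almost bireversible.
\end{thm}

For instance, every transitive automaton which generates a nonabelian
free group, or any other torsion-free nonelementary hyperbolic group,
is bireversible. (States which define the same group element are
identified.) For lattices we obtain the next two results. Part b of
the first one answers Kapovich's question.

\begin{cor}\label{real}
Let $G$ be the group of real points of a connected semisimple
algebraic group, without compact factors, and let $\Ga<G$ be an
irreducible lattice.

a. If $\Ga$ is an automaton group, then it is virtually free.

b. A faithful self-similar structure on $\Ga$ whose virtual
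endomorphisms are conjugations by elements of $G$ is never
finite-state.
\end{cor}

Thus no finite automaton generates $SL(n,\Z)$ with $n\ge3$, or the
fundamental group of a closed hyperbolic manifold of dimension
$\ge2$. Over $p$-adic fields the answer is a condition of the type
``class number one''.

\begin{cor}\label{padic}
Let $k$ be a finite extension of $\Q_p$ and $\ul G$ an adjoint
absolutely simple $k$-group of $k$-rank $\ge2$. Let $X$ be its
Bruhat--Tits building, and $G^+$ the subgroup of $G=\ul G(k)$
generated by the unipotent elements. For a lattice $\Ga<G$, these two
conditions are equivalent:

a. $\Ga$ is an automaton group.

b. Some orbit of $\Ga$ in $X$ is invariant under $G^+$.
\end{cor}

These results come from a trichotomy which holds for all finite
automata. Call $\Ga$ {\em collapsible} if there are a number $D$ and a
sequence of random partitions of $\Ga$ into finite blocks, each with
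left-invariant distribution, such that every block is adjacent to at
most $D$ other blocks in the Cayley graph, and the size of the block
containing $1$ tends to infinity in probability. This property does
not depend on the generating set. The basic example is $\Z^n$, cut
into large, randomly shifted cubes.

\begin{thm}\label{tri}
For every finite-state self-similar structure on a group $\Ga$,
faithful or not, at least one of the following holds:

a. Some $\varphi_a$, $a\in A$, has infinite kernel.

b. The group $\Ga$ is collapsible.

c. The structure is almost bireversible.
\end{thm}

The three cases are represented by the Grigorchuk group, by
$\Z^n\rtimes GL(n,\Z)$, and by the examples of Glasner and Mozes.

\medskip
Bireversible automata were related to commensurating automorphisms of
graphs in \cite{MNS,GM}, and Francoeur \cite{Francoeur} used this
relation to show that certain groups are not generated by bireversible
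automata. The new step here is the passage from an arbitrary automaton
to graph automorphisms. To get from Theorem \ref{main} to Corollary
\ref{real} we use the following special case of results of Bader,
Furman and Sauer \cite[Theorems B and D]{BFS}.

\begin{thm}\label{envelope}
Let $\Ga$ be an irreducible lattice in a connected center-free
semisimple Lie group without compact factors, other than a nonuniform
lattice in $PSL(2,\R)$. Every totally disconnected, locally compact,
second countable group which contains $\Ga$ as a lattice has a compact
open normal subgroup.
\end{thm}

\medskip
We begin the proof of Theorem \ref{tri} by attaching a compact monoid
to the automaton.

Let $S$ be a finite generating set closed under sections. Since
$g^{-1}|_a=(g|_{g^{-1}(a)})^{-1}$, we may assume that $S$ is symmetric
and contains $1$. Let $d$ be the left-invariant word metric and $B_R$
the ball of radius $R$ about $1$. We identify $g\in\Ga$ with the left
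translation by $g$. For a word $w$, define
$$
F_w:\Ga\to\Ga,\qquad F_w(x)=(x^{-1}|_w)^{-1}.
$$
Then $F_w(1)=1$, $F_w(S)\subset S$ and $F_{uv}=F_v\circ F_u$. Equation
\eqref{cocycle} gives
\begin{equation}\label{F}
F_w(gx)=F_w(g)\,F_{g^{-1}(w)}(x).
\end{equation}
Hence $F_w$ is $1$-Lipschitz, and $F_w(gx)=\varphi_w(g)F_w(x)$ for
$g\in\Ga_w$.

Let $M$ be the closure of the set of all $F_w$ under pointwise
convergence. Its elements are $1$-Lipschitz and map each $B_R$ to
itself, so $M$ is a compact monoid. By \eqref{F}, for $m\in M$ and
$g\in\Ga$ the map
$$
m^g(x)=m(g)^{-1}m(gx)
$$
again belongs to $M$. Since $m\circ g=m(g)\circ m^g$, the set
$$
E=\{g\circ m:\ g\in\Ga,\ m\in M\}
$$
is also a monoid. Let $K$ be the set of those $e\in M$ for which every
element of $M$, and hence of $E$, restricts to an isometric embedding
of $e(\Ga)$. The following lemma has familiar analogues for finite
automata without a synchronizing word; compare \cite{Friedman}.

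\begin{lem}\label{K}
a. The set $K$ is nonempty and compact, $MKM\subset K$, and $e^g\in K$
for all $e\in K$, $g\in\Ga$.

b. If $e,e'\in K$ and $g\in\Ga$, then $e(g\,e'(\Ga))=e(\Ga)$.
\end{lem}

\proof a. Let $K_R$ be the set of $e\in M$ such that all elements of
$M$ are isometric on $e(B_R)$. These sets are closed and decrease to
$K$. They are nonempty, because an element $e\in M$ which minimizes
$\sum_{x,y\in B_R}d(e(x),e(y))$ lies in $K_R$. So $K$ is nonempty and
compact.

Let $e\in K$ and $m,m'\in M$. The image of $em$ lies in $e(\Ga)$, so
$em\in K$. Both $m$ and $m'm$ are isometric on $e(\Ga)$, so $m'$ is
isometric on $me(\Ga)$; thus $me\in K$. Finally, the image of $e^g$ is
a translate $h\,e(\Ga)$, and $m$ is isometric on it because
$m\circ h\in E$.

b. Put $Y=e(\Ga)$ and $Y'=e'(\Ga)$. The maps $e:Y'\to Y$ and
$e':Y\to Y'$ are isometric embeddings which fix $1$. Counting points
in $B_R$ shows that both are onto. Applying this to $e^g$ in place of
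$e$, we get
$$
e(gY')=e(g)\,e^g(Y')=e(g)\,e^g(\Ga)=e(\Ga).
$$
\qed

\medskip
We also need a source of collapsible groups.

\begin{lem}\label{poly}
If $\Ga$ commensurates an infinite, finitely generated subgroup
$N<\Ga$ of polynomial growth, then $\Ga$ is collapsible.
\end{lem}

\proof A word metric $d_N$ on $N$ defines a metric on every coset
$gN$. Fix $n$ and give the elements of $\Ga$ independent uniform
labels in $[0,1]$. In each coset, select a point if and only if no
point with a smaller label has been selected within $d_N$-distance
$n$. This recursion is almost surely well defined, since a graph of
bounded valency almost surely has no infinite path with decreasing
labels. Assign each point to a nearest selected point of its coset,
breaking ties by the labels. We obtain an invariant random partition.
Each block contains a $d_N$-ball of radius $n/2$ and lies in one of
radius $n$. In particular, the sizes of the blocks tend to infinity.

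For $s\in S$, the group $N_s=N\cap sNs^{-1}$ has finite index in $N$.
The homomorphism $N_s\to N$, $x\mapsto s^{-1}xs$, is therefore
$\lambda$-Lipschitz for $d_N$, for some $\lambda$. So, if $P$ is a
block, then $Ps$ meets at most $[N:N_s]$ cosets, each in a set of
diameter at most $2\lambda n$. By Gromov's theorem \cite{Gromov}, $N$
is virtually nilpotent, and its balls of radius $R$ have size
comparable to a fixed power of $R$. Hence the number of blocks which
meet $Ps$ is bounded independently of $n$. \qed

\medskip
\noindent{\em Proof of Theorem \ref{tri}.} Assume that all $\varphi_a$
have finite kernel. Then so do all $\varphi_w$. A fiber of $F_w$ meets
each coset $\Ga_wx$ in at most $|\ker\varphi_w|$ points, so the fibers
of $F_w$ are finite.

\medskip
1. Suppose that $e^{-1}(1)$ is infinite for every $e\in K$. Choose a
word $w$ of length $n$ uniformly at random, and partition $\Ga$ into
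the fibers of $F_w$. By \eqref{F}, translation by $g^{-1}$ carries
this partition to the one given by $g^{-1}(w)$. So its distribution is
invariant. Since $F_w$ is $1$-Lipschitz, each block is adjacent to at
most $|S|$ others.

Fix $j$. By compactness of $K$, there is $R$ such that
$|e^{-1}(1)\cap B_R|\ge j$ for all $e\in K$. Choose a word $u$ such
that $F_u$ agrees on $B_R$ with some $e\in K$. If $w=w_1uw_2$, then
$F_w$ agrees on $B_R$ with $F_{w_2}eF_{w_1}\in K$, and so
$|F_w^{-1}(1)|\ge j$. The probability that $w$ contains $u$ tends to
$1$ as $n\to\infty$. Thus $\Ga$ is collapsible.

\medskip
2. Suppose that $e^{-1}(1)\subset B_C$ for some $e\in K$ and some $C$.
Put $Y=e(\Ga)$. By Lemma \ref{K}, every translate $g^{-1}Y$ meets
$e^{-1}(1)$, which gives $d(g,Y)\le C$. The same lemma shows that
$e|_Y$ is an isometry of $Y$ onto itself. Hence
$r=(e|_Y)^{-1}\circ e$ is a $1$-Lipschitz retraction of $\Ga$ onto
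$Y$, and $d(x,r(x))\le2C$ for all $x$.

For $f\in E$, put $\rho(f)=r\circ f|_Y$. This is an isometric
embedding, since $ef\in E$. It maps $Y$ onto $Y$: write $f=g\circ m$
and apply Lemma \ref{K} with $e'=me$. Let $\Theta$ be the set of
isometries of $Y$ which move every point by at most $2C$. It is
symmetric, contains the identity, and is invariant under conjugation
in $\Isom(Y)$. For $f,f'\in E$ and $y\in Y$, the points $rff'(y)$ and
$rfrf'(y)$ are at most $2C$ apart. Therefore
\begin{equation}\label{defect}
\rho(ff')\in\Theta\,\rho(f)\rho(f').
\end{equation}

Consequently, $E$ acts by permutations on the set $\bar Y$ of orbits
of the normal subgroup $\<\Theta\>$ in $Y$. Let $o\in\bar Y$ be the
orbit of $1$. For $x\in\Ga$, the point $x\cdot o$ is the orbit of
$r(x)$. So $\Ga$ is transitive on $\bar Y$, and the stabilizer of $o$
is the subgroup
$$
N=r^{-1}(\<\Theta\>\cdot1).
$$
All elements of $M$ fix $o$, so \eqref{F} gives
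$F_a\cdot(x\cdot o)=F_a(x)\cdot o$. Thus $xN\mapsto F_a(x)N$ is a
permutation of $\Ga/N$. Taking inverses, we see that
$Ng\mapsto N(g|_a)$ is a permutation of $N\backslash\Ga$. If $N$ is
finite, the structure is almost bireversible.

\medskip
3. If the group $N$ is infinite, we verify the hypotheses of Lemma
\ref{poly}. Join two elements of $\bar Y$ when they contain points at
distance $1$. This graph is $\Ga$-invariant. It is connected because
$r$ is $1$-Lipschitz and onto, and locally finite because $\<\Theta\>$
acts by isometries. So $\Ga$ commensurates the vertex stabilizer $N$.

The orbit $\<\Theta\>\cdot1$ lies in $N$, and its points are joined to
$1$ within the orbit by steps of length at most $2C$. Every point of
$N$ is within $2C$ of this orbit. Hence the finite set
$\Sigma=N\cap B_{2C}$ generates $N$.

To bound the growth we use the reordering argument of Dietzmann's
lemma; compare \cite{Trofimov}. Choose $t_1,\dots,t_q\in\Theta$ with
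$\Theta\cdot1=\{t_1\cdot1,\dots,t_q\cdot1\}$. Each element of $\Theta$
is some $t_i$ times an isometry fixing $1$, and such an isometry
preserves $\Theta^{n-1}\cdot1$. By induction, every point of
$\Theta^n\cdot1$ has the form $t_{i_1}\cdots t_{i_n}\cdot1$. Choose
the lexicographically least such expression of length $n$. If
$i_j>i_{j+1}$, write $t_{i_j}t_{i_{j+1}}=t_{i_{j+1}}\theta$ with
$\theta\in\Theta$, and express the point
$\theta t_{i_{j+2}}\cdots t_{i_n}\cdot1$ by $n-j$ of the $t_i$. This
produces a smaller expression. So $i_1\le\dots\le i_n$, and
$$
|\Theta^n\cdot1|\le(n+1)^q.
$$
Choose $n_0$ with $r(\Sigma)\subset\Theta^{n_0}\cdot1$. For $g\in N$
and $s\in\Sigma$, \eqref{defect} gives
$$
r(gs)\in\Theta\,\rho(g)\,\Theta^{n_0}\cdot1=\Theta^{n_0+1}\cdot r(g).
$$
Thus $r(\Sigma^n)\subset\Theta^{(n_0+1)n}\cdot1$. The fibers of $r$
have at most $|B_{2C}|$ points, so $N$ has polynomial growth. By Lemma
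\ref{poly}, $\Ga$ is collapsible. \qed

\medskip
We turn to the groups in Theorem \ref{main}. The next proposition is
modeled on indecomposability theorems for measured equivalence
relations, due to Zimmer \cite{Zimmer}, Adams \cite{Adams}, and Monod
and Shalom \cite{MS}.

\begin{prop}\label{nocollapse}
A finitely generated group which is acylindrically hyperbolic or of
simple type is not collapsible.
\end{prop}

\proof Suppose that we have random partitions as in the definition.
Independently in each block of the $n$-th partition, choose a point
uniformly at random. Let $\sigma_n(x)$ be the point chosen in the
block of $x$, and let $P_n$ be the block of $1$. Then
$\EE(1/|P_n|)\to0$, and the random maps $\sigma_n$ and
$g^{-1}\sigma_ng$ have the same distribution. We use two observations.

First, for fixed $x$, the element $\sigma_n(gx)$ takes at most
$(D+1)^{d(1,x)}$ values as $g$ runs through $P_n$. Second, every
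nonnegative measurable function $t$ satisfies the mass transport
identity (see \cite{BLPS})
\begin{equation}\label{transport}
\EE\,t(\sigma_n)=
\EE\Big(\frac1{|P_n|}\sum_{g\in P_n}t(g^{-1}\sigma_ng)\Big).
\end{equation}
Indeed, by invariance the contribution of $g\in\Ga$ to the right side
is the integral of $t(\sigma_n)/|P_n|$ over the event $g^{-1}\in P_n$.

\medskip
1. Let $\Ga$ be acylindrically hyperbolic. Then the bounded cohomology
group $H^2_b(\Ga,\ell^2\Ga)$ is nonzero \cite{HO,Osin}. Let
$c:\Ga^3\to\ell^2\Ga$ be a bounded equivariant cocycle, and put
$$
h_n(x,y)=\EE\big(c(x,y,\sigma_ny)-c(x,\sigma_nx,\sigma_ny)\big).
$$
This cochain is equivariant and bounded by $2\|c\|$. The cocycle
identity gives
$$
\delta h_n(x,y,z)=c(x,y,z)-\EE\,c(\sigma_nx,\sigma_ny,\sigma_nz).
$$
Fix $x,y,z,u\in\Ga$. As $g$ runs through $P_n$, the vector
$$
v_g=c(\sigma_n(gx),\sigma_n(gy),\sigma_n(gz))
$$
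takes at most $D'$ values, where $D'$ is independent of $n$. Hence
$\sum_{g\in P_n}|v_g(gu)|^2\le D'\|c\|^2$, and \eqref{transport}
yields
$$
\EE\,|c(\sigma_nx,\sigma_ny,\sigma_nz)(u)|^2
\le D'\|c\|^2\,\EE(1/|P_n|)\to0.
$$
A subsequence of $h_n$ converges weakly at every pair $(x,y)$. Its
limit $h$ is bounded and equivariant, and $\delta h=c$. Thus
$H^2_b(\Ga,\ell^2\Ga)=0$, a contradiction.

\medskip
2. Let $\Ga$ be of simple type. Discarding the factors in which its
image is bounded does not affect discreteness, so we assume that there
are none. Let $V_i$ be the Lie algebra of $\ul G_i(k_i)$.

The group $\Ga$ preserves no probability measure on a Grassmannian of
proper nonzero subspaces of $V_i$. Indeed, by Furstenberg's lemma in
the form given in \cite{Shalom}, the stabilizer of such a measure in
$\ul G_i(k_i)$ is compact modulo the subgroup which fixes its support
pointwise. The latter subgroup is algebraic and normalized by $\Ga$.
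It is proper, since $V_i$ is irreducible, and hence trivial. The image
of $\Ga$ would then be bounded.

Fix a point $\xi=(\xi_i)$ of $W=\prod_i\PP(V_i)$, and put
$\beta_n(x)=\sigma_n(x)\xi$. This is a random element of the compact
space $W^\Ga$. Its distribution is invariant under the action
$(g\beta)(x)=g\beta(g^{-1}x)$. After passing to a subsequence,
$\beta_n$ converges in distribution to an invariant random map
$\beta$. Let $\Xi_i$ be the projection of $\beta(\Ga)$ to $\PP(V_i)$.

Almost surely, $\Xi_i$ lies in no finite union of proper subspaces.
For on the invariant event that it does, we can take the least such
union and choose one of its maximal subspaces uniformly at random. If
this event had positive probability, we would get an invariant
probability measure on a Grassmannian. So $\Xi_i$ almost surely
contains a projective frame, that is, $\dim V_i+1$ points in general
position.

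Let $\mathcal F$ be the product over $i$ of the spaces of ordered
frames in $\PP(V_i)$. It is open in a product of projective spaces,
and it is a principal homogeneous space for $\prod_iPGL(V_i)$. Hence
$\Ga$ acts on it properly. Since $\Ga$ is countable, there are
elements $x_{ij}\in\Ga$, $0\le j\le\dim V_i$, and a relatively compact
open set $\Omega\subset\mathcal F$, such that
$(\beta(x_{ij})_i)_{i,j}\in\Omega$ with probability $2\eps>0$. Call
$g\in\Ga$ {\em good} for $\sigma_n$ if
$$
(\sigma_n(gx_{ij})\,\xi_i)_{i,j}\in g\Omega.
$$
As $\Omega$ is open, $1$ is good with probability at least $\eps$ for
all large $n$. On the other hand, the displayed tuple takes a bounded
number of values for $g\in P_n$, and each value lies in a bounded
number of the sets $g\Omega$. So the number of good points in $P_n$ is
bounded independently of $n$. By \eqref{transport}, the probability
that $1$ is good tends to zero, a contradiction. \qed

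\medskip
It remains to deal with infinite kernels. Call a subgroup of $\Ga$
{\em large} if it is infinite and its normalizer has finite index.

\begin{lem}\label{large}
If $\Ga$ is acylindrically hyperbolic or of simple type, then the
intersection of two large subgroups is large.
\end{lem}

\proof Let $P,Q$ be large, and suppose that $P\cap Q$ is finite. After
intersecting with both normalizers, we may assume that $P$ and $Q$ are
normal subgroups of the same finite index subgroup of $\Ga$. Since
$[P,Q]\subset P\cap Q$, each element of $P$ is centralized by a finite
index subgroup of $Q$.

If $\Ga$ is of simple type, the finite index subgroups of $Q$ have
Zariski dense image in $\ul G_1$. Then $P$ has trivial image and is
finite, a contradiction. In a nonelementary acylindrical action on a
hyperbolic space, infinite normal subgroups act nonelementarily, and
loxodromic elements have virtually cyclic centralizers \cite{Osin}. A
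loxodromic element of $P$ then forces $Q$ to be virtually cyclic,
again a contradiction. \qed

\medskip
\noindent{\em Proof of Theorem \ref{main}.} Let $A'$ be the set of
letters $a$ for which $\ker\varphi_a$ is finite. It is
$\Ga$-invariant, by \eqref{cocycle}. For $a\notin A'$, the subgroup
$\ker\varphi_a$ is large. If $A'$ were empty, the intersection of
these kernels would be an infinite subgroup acting trivially on the
tree. So $A'\ne\emptyset$. By Theorem \ref{tri} and Proposition
\ref{nocollapse}, the restriction of the structure to $A'$ is almost
bireversible, with some finite subgroup $N$. In the transitive case
$A'=A$, which proves part b.

Let $\G$ be the graph on $\Ga/N$ in which distinct vertices $gN$ and
$gsN$, $s\in S$, are adjacent. It is connected and locally finite. For
$a\in A'$, the map $F_a$ induces a permutation $f_a$ of the vertices
which fixes $N$ and sends edges to edges. It therefore permutes the
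vertices and the edges of each ball about $N$. Thus $f_a$ belongs to
$L=\Aut(\G)$, and in $L$ we have
\begin{equation}\label{conj}
f_a\,g\,f_a^{-1}=\varphi_a(g),\qquad g\in\Ga_a.
\end{equation}

Suppose that $L$ has a compact open normal subgroup $U_0$. The natural
map $\pi:\Ga\to L/U_0$ has finite kernel, and its image has finite
index. Let $\Ga(n)$ be the subgroup which fixes all words of length
$n$. By faithfulness, $\pi$ is injective on $\Ga(n)$ for some $n$. Put
$$
P=\Ga(n+1)\cap\bigcap_{a\notin A'}\ker\varphi_a.
$$
This subgroup is large. Hence $\pi(P)$ has finitely many conjugates in
$L/U_0$, and their preimages in $\Ga$ are large. By Lemma \ref{large},
the intersection $\bar Q$ of these conjugates is infinite. Let
$Q=P\cap\pi^{-1}(\bar Q)$, so that $\pi(Q)=\bar Q$.

Let $g\in Q$. For $a\notin A'$ we have $g|_a=1$. For $a\in A'$ we have
$g|_a\in\Ga(n)$, and $\pi(g|_a)\in\bar Q$ by \eqref{conj}. Injectivity
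of $\pi$ on $\Ga(n)$ gives $g|_a\in Q$. So the infinite group $Q$
fixes all letters and is closed under sections. It then acts trivially
on the tree, contrary to faithfulness. \qed

\medskip
We now apply the theorem to lattices.

\medskip
\noindent{\em Proof of Corollary \ref{real}.} By irreducibility and
the Borel density theorem, $\Ga$ is of simple type. Suppose that it
has a faithful finite-state structure, and let $\G$ be the graph
constructed above.

a. Choose a torsion-free finite index subgroup of $\Ga$ inside the
identity component of $G$. It embeds as a lattice in the connected
adjoint group of $G$, and also in $\Aut(\G)$. By Theorems \ref{main}
and \ref{envelope}, it is a nonuniform lattice in $PSL(2,\R)$. In
particular, it is free.

b. By part a, $G$ acts with finite kernel on the hyperbolic plane
$\mathbb H^2$, and $\Ga$ is nonuniform. Let $\varphi_a$ be conjugation
by $\al_a\in G$. Then $A'=A$, and the group $H$ generated by $\Ga$ and
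the $\al_a$ commensurates $\Ga$.

Let $\tau(g)$ be the stable translation length of $g\in\Ga$ in $\G$.
It is positive on elements of infinite order, since $\Ga$ is virtually
free. Applying \eqref{conj} to suitable powers, we find that
$\tau(hgh^{-1})=\tau(g)$ whenever $h\in H$ and $g,hgh^{-1}\in\Ga$. To
a parabolic element $u\in\Ga$ assign the horoball
$$
\{z\in\mathbb H^2:\ 2\sinh(d(z,uz)/2)\le\tau(u)\}.
$$
Both sides of the inequality are multiplied by $|j|$ when $u$ is
replaced by $u^j$. So the horoball depends only on the fixed point of
$u$, and the family of these horoballs is $H$-invariant. The family is
locally finite, since $\Ga$ has finitely many cusps.

An element of $H$ close to the identity must therefore preserve three
given horoballs with distinct centers. Hence $H$ is discrete and
contains $\Ga$ with finite index. The intersection of the
$H$-conjugates of $\Ga(1)$ is then an infinite subgroup which fixes
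all letters and is closed under sections. This contradicts
faithfulness. \qed

\medskip
\noindent{\em Proof of Corollary \ref{padic}.} We use the following
facts from \cite{Margulis}. The subgroup $G^+$ is open and has finite
index in $G$. The lattice $\Ga$ is cocompact, and Zariski dense in the
restriction of scalars of $\ul G$ to $\Q_p$. Its nontrivial normal
subgroups have finite index, and the closure of its commensurator
contains $G^+$.

\medskip
1. Let $\Ga$ be an automaton group. Take $\G$ from Theorem \ref{main},
and let $U$ be a vertex stabilizer in $L=\Aut(\G)$; then $L=\Ga U$. A
$\Ga$-equivariant quasi-isometry $\G\to X$ turns the elements of $L$
into quasi-isometries of $X$ with uniform constants. By a theorem of
Kleiner and Leeb \cite{KL}, each of them is at uniformly bounded
distance from a unique isometry of $X$. We obtain a homomorphism
$\theta:L\to\Isom(X)$ which extends the action of $\Ga$.

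The kernel of $\theta$ consists of the automorphisms which move every
vertex by at most a fixed constant, so it is compact. By Theorem
\ref{main} it is not open, and so $\theta(U)$ is infinite. The group
$\theta(U)$ has bounded orbits and hence fixes a point $x\in X$. Thus
$\theta(L)x=\Ga x$.

Let $J$ be the stabilizer in $G$ of the set $\Ga x$. It is a closed
subgroup containing $\Ga$. Since $G$ has finite index in $\Isom(X)$
(see \cite[\S5]{Tits}), the bounded subgroup $G\cap\theta(U)$ of $J$
is infinite. So the Lie algebra of $J$ over $\Q_p$ is nonzero. It is
$\Ga$-invariant, hence is the whole Lie algebra of $G$, and $J$ is
open. An unbounded open subgroup of $G$ contains $G^+$ \cite{Prasad}.
Therefore $G^+$ preserves $\Ga x$.

\medskip
2. For the converse we follow the construction of \cite{GM} and the
faithfulness argument of \cite{Kapovich}. Suppose that $G^+$ preserves
$\Ga x$. Choose $\al\ne1$ which commensurates $\Ga$ and lies in a
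torsion-free compact open subgroup of $G^+$. Then $\<\Ga,\al\>$ is not
discrete. It preserves $\Ga x$, so each of the finitely many cosets in
$\Ga\al\Ga/\Ga$ has a representative fixing $x$. Let $A$ be a set of
such representatives, and define a self-similar structure by
$$
g\,a=g(a)\,g|_a,\qquad g(a)\in A,\quad g|_a\in\Ga.
$$
We have $d(x,g|_a\,x)=d(x,gx)$. For large $R$, the set
$\{g\in\Ga: d(x,gx)\le R\}$ is thus a finite generating set closed
under sections.

The kernel $Q$ of the action on the tree satisfies
$a^{-1}Qa\subset Q$ for $a\in A$. If $Q\ne1$, then $Q$ is a lattice,
and comparison of covolumes gives $a^{-1}Qa=Q$. Then $\<\Ga,\al\>$
lies in the normalizer of a lattice, which is discrete. This
contradiction shows that the structure is faithful. \qed

\medskip
We close with three remarks on the scope of these results.

1. Transitivity cannot be dropped from part b of Theorem \ref{main}.
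To any automaton one can add a letter which is fixed by all states and
at which all sections are trivial, without changing the group. For
non-bireversible automata generating free groups, see also \cite{DR}.

\medskip
2. The exception in Corollary \ref{real} is needed, by \cite{GM,VV}.
We do not determine which virtually free lattices are automaton
groups. In Corollary \ref{padic}, condition b holds for
vertex-transitive lattices, and it bounds the covolume of $\Ga$ in
terms of $G$. So it fails for all subgroups of sufficiently large
finite index.

\medskip
3. Suppose that $\Ga$ in Theorem \ref{main} is the fundamental group
of a closed negatively curved Riemannian manifold. Then $\Aut(\G)$
acts on the boundary sphere with compact kernel, and the quotient is
totally disconnected and not discrete. This would contradict the
Hilbert--Smith conjecture. Granting the proof of that conjecture in
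the preprint \cite{HS}, which is not used above, no such group is an
automaton group.

\begin{question}
In Theorem \ref{tri}, can case b be replaced by the statement that
$\Ga$ has an infinite amenable commensurated subgroup?
\end{question}

\begin{thebibliography}{99}

\bibitem{Adams}
{\sc S.~Adams}, {\em Indecomposability of equivalence relations
generated by word hyperbolic groups}, Topology, 33 (1994),
pp.~785--798.

\bibitem{BFS}
{\sc U.~Bader, A.~Furman and R.~Sauer}, {\em Lattice envelopes}, Duke
Math. J., 169 (2020), pp.~213--278.

\bibitem{BLPS}
{\sc I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm}, {\em
Group-invariant percolation on graphs}, Geom. Funct. Anal., 9 (1999),
pp.~29--66.

\bibitem{BK}
{\sc I.~Bondarenko and R.~Kravchenko}, {\em Finite-state self-similar
actions of nilpotent groups}, Geom. Dedicata, 163 (2013),
pp.~339--348.

\bibitem{BS}
{\sc A.~Brunner and S.~Sidki}, {\em The generation of $GL(n,\Z)$ by
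finite state automata}, Internat. J. Algebra Comput., 8 (1998),
pp.~127--139.

\bibitem{DR}
{\sc D.~D'Angeli and E.~Rodaro}, {\em Fragile words and Cayley type
transducers}, Int. J. Group Theory, 7 (2018).

\bibitem{Francoeur}
{\sc D.~Francoeur}, {\em On bireversible automata and commensurators
of groups in automorphisms of their Cayley graphs}, preprint, 2025.

\bibitem{Friedman}
{\sc J.~Friedman}, {\em On the road coloring problem}, Proc. Amer.
Math. Soc., 110 (1990), pp.~1133--1135.

\bibitem{GM}
{\sc Y.~Glasner and S.~Mozes}, {\em Automata and square complexes},
Geom. Dedicata, 111 (2005), pp.~43--64.

\bibitem{Gromov}
{\sc M.~Gromov}, {\em Groups of polynomial growth and expanding maps},
Publ. Math. IH\'ES, 53 (1981), pp.~53--78.

\bibitem{HO}
{\sc M.~Hull and D.~Osin}, {\em Induced quasicocycles on groups with
hyperbolically embedded subgroups}, Algebr. Geom. Topol., 13 (2013),
pp.~2635--2665.

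\bibitem{Kapovich}
{\sc M.~Kapovich}, {\em Arithmetic aspects of self-similar groups},
Groups Geom. Dyn., 6 (2012), pp.~737--754; arXiv:0809.0323.

\bibitem{KL}
{\sc B.~Kleiner and B.~Leeb}, {\em Rigidity of quasi-isometries for
symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES, 86
(1997), pp.~115--197.

\bibitem{MNS}
{\sc O.~Macedo\'nska, V.~Nekrashevych and V.~Sushchansky}, {\em
Commensurators of groups and reversible automata}, Dopov. Nats. Akad.
Nauk Ukr., no.~12 (2000), pp.~36--39.

\bibitem{Margulis}
{\sc G.~A. Margulis}, {\em Discrete subgroups of semisimple Lie
groups}, Springer-Verlag, Berlin, 1991.

\bibitem{MS}
{\sc N.~Monod and Y.~Shalom}, {\em Orbit equivalence rigidity and
bounded cohomology}, Ann. of Math. (2), 164 (2006), pp.~825--878.

\bibitem{NS}
{\sc V.~Nekrashevych and S.~Sidki}, {\em Automorphisms of the binary
tree: state-closed subgroups and dynamics of $1/2$-endomorphisms}, in
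Groups: Topological, Combinatorial and Arithmetic Aspects, LMS Lecture
Notes 311, 2004, pp.~375--404.

\bibitem{HS}
{\sc OpenAI}, {\em The Hilbert--Smith conjecture in every finite
dimension}, preprint, 2026, github.com/openai/math.

\bibitem{Osin}
{\sc D.~Osin}, {\em Acylindrically hyperbolic groups}, Trans. Amer.
Math. Soc., 368 (2016), pp.~851--888.

\bibitem{Prasad}
{\sc G.~Prasad}, {\em Elementary proof of a theorem of
Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math.
France, 110 (1982), pp.~197--202.

\bibitem{Shalom}
{\sc Y.~Shalom}, {\em Invariant measures for algebraic actions,
Zariski dense subgroups and Kazhdan's property (T)}, Trans. Amer.
Math. Soc., 351 (1999), pp.~3387--3412.

\bibitem{Tits}
{\sc J.~Tits}, {\em Buildings of spherical type and finite BN-pairs},
Lecture Notes in Math. 386, Springer-Verlag, Berlin, 1974.

\bibitem{Trofimov}
{\sc V.~I. Trofimov}, {\em Automorphisms of graphs and a
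characterization of lattices}, Math. USSR-Izv., 22 (1984),
pp.~379--391.

\bibitem{VV}
{\sc M.~Vorobets and Y.~Vorobets}, {\em On a free group of
transformations defined by an automaton}, Geom. Dedicata, 124 (2007),
pp.~237--249.

\bibitem{Zimmer}
{\sc R.~Zimmer}, {\em Ergodic actions of semisimple groups and product
relations}, Ann. of Math. (2), 118 (1983), pp.~9--19.

\end{thebibliography}

\end{document}
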